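\documentclass[11pt, a4paper]{article}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Optimal Deterministic In-Place Algorithms\\ for Computing Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in general position in $\R^d$, for a fixed $d$. With unrestricted memory, the convex hull of $P$ can be found deterministically in $O(n\log n+n^{\lfloor d/2\rfloor})$ time, which is optimal in the worst case [Chazelle, DCG'93].

An \emph{in-place} algorithm receives $P$ in an array. It may swap entries of the array, it has $O(1)$ further words of memory, and it sends its result to a write-only stream.

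We show that Chazelle's bound is achieved by a deterministic in-place algorithm in every fixed dimension. For $d=3$, we obtain the optimal output-sensitive bound $O(n\log h)$, where $h$ is the number of hull vertices. We also compute planar Voronoi diagrams and Euclidean minimum spanning trees in place, in $O(n\log n)$ deterministic time. Previously, three-dimensional hulls and planar Voronoi diagrams were known to be computable in place in $O(n\log^3 n)$ deterministic time [Br\"onnimann, Chan, Chen, SoCG'04] or in $O(n\log n)$ \emph{expected} time [Chan, Chen, SoCG'09]. For spanning trees, and for hulls with $d\ge4$, we know of no earlier optimal in-place algorithm, even with randomization.
\end{abstract}

\section{Introduction}

A geometric algorithm often needs several times as much memory for its lists and pointers as for its input. When the input almost fills the machine, this overhead decides whether the algorithm can be run at all. It is therefore natural to ask which problems can be solved inside the array that holds the input, and at what cost in time.

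For sorting, there is no asymptotic cost: heapsort is deterministic, takes $O(n\log n)$ time, and needs only a constant number of variables. Convex hulls are the classic geometric generalization of sorting, and in the plane the situation is just as good~\cite{BIK}. From three dimensions on, however, the hull is no longer described by an order of the points. The known optimal methods maintain facial structures and conflict lists, and their subproblems overlap, so they cannot be laid out side by side in the array.

Our model is as follows. The input is an array with a set $P$ of $n$ points in $\R^d$, where $d$ is a constant. The array can be changed only by swapping two entries. In addition, there are $O(1)$ registers. Each holds either a copy of a point or an integer of $O(\log n)$ bits, on which the usual word operations take constant time. We inspect coordinates only through \emph{predicates}, that is, signs of constant-degree polynomials in the coordinates of $O(1)$ points. In particular, no information can be hidden in a coordinate. The task is to write each facet of the convex hull $\conv(P)$ exactly once, in any order, to a stream that cannot be read.

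\paragraph{Previous Work and Our Results.}
Without a bound on the memory, $\conv(P)$ can be computed deterministically in $O(n\log n)$ time for $d=3$~\cite{PH}, and in $O(n^{\lfloor d/2\rfloor})$ time for $d\ge4$~\cite{BCM,Chazelle}. For $d=3$ and $h$ hull vertices, $O(n\log h)$ time suffices~\cite{Chan,CM3}. All these bounds are optimal.

Br\"onnimann et al.~\cite{BIK} gave optimal in-place algorithms for $d=2$. For $d=3$, and hence for planar Voronoi diagrams, Br\"onnimann, Chan, and Chen~\cite{BCC} obtained $O(n\log^3n)$ time. Chan and Chen~\cite{CC} used random sampling to reach $O(n\log n)$ expected time. To our knowledge, the deterministic bound has not been improved since~\cite{BCC}.

We close this gap. Section~\ref{sec:partition} describes a deterministic way of partitioning a point set in place. In Section~\ref{sec:sep}, we use it to find $O(n/\log^4n)$ points in $\R^3$ that split the remaining points into groups of polylogarithmic size that do not interact. In Section~\ref{sec:three}, this leads to a hull algorithm with running time $O(n\log n)$, which we then improve to $O(n\log h)$. In Section~\ref{sec:vor}, we obtain planar Voronoi diagrams and Euclidean minimum spanning trees in $O(n\log n)$ time. Finally, Section~\ref{sec:high} gives the bound $O(n^{\lfloor d/2\rfloor})$ for all $d\ge4$.

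Several of our ingredients are known. Storing bits in the order of pairs is due to Munro~\cite{Munro}. It was applied to hulls in~\cite{BCC,CC}, and Chan and Chen~\cite{CC} also exploit that small subproblems have short, and thus cheap, pointers. Planar separators have been applied to the hull of a sample in parallel algorithms~\cite{DDDFK}, and they appear in the construction of shallow cuttings~\cite{CT} and in in-place nearest neighbor search~\cite{CCnn}. We credit further techniques where we use them.

\section{Preliminaries and Notation}

We assume that $P$ is in general position, meaning that no $d+1$ points lie on a hyperplane, and that $n$ exceeds a sufficiently large constant. A \emph{direction} is a nonzero vector. A \emph{halfspace} is always open, so it has the form $\{x: u\cdot x>c\}$, and we call $u$ its direction. A point \emph{sees} a facet $f$ of a polytope if it lies strictly beyond the hyperplane of $f$. We write $u_f$ for the outer normal of $f$. The facets seen by a point form a connected set in the adjacency graph of the facets.

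Among $g>d$ points, every subset cut off by a halfspace consists of the points on one side of a hyperplane through $d$ of the points, together with some of these $d$ points. Hence, we can list a family of $O(g^d)$ sets that includes all such subsets in polynomial time.

A \emph{conventional} algorithm on $g$ points is a deterministic word RAM algorithm with words of $O(\log g)$ bits and unrestricted memory. It refers to points by their indices and inspects them through predicates. We measure its cost in \emph{steps}, and we keep the word \emph{time} for in-place algorithms. We use the following standard results.

\begin{fact}[\cite{ChazelleBook}, Chapter 1]\label{f:disc}
Given $g^{O(1)}$ subsets of a set of size $g$, we can find in $g^{O(1)}$ steps a two-coloring such that in each subset, the sizes of the two color classes differ by $O(\sqrt{g\log g})$.
\end{fact}

\begin{fact}[\cite{LT}]\label{f:sep}
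Given a planar graph with $g$ vertices and a number $t\ge1$, we can find in $g^{O(1)}$ steps a set of $O(g/\sqrt t)$ vertices whose removal leaves components with at most $t$ vertices each.
\end{fact}

\begin{fact}[\cite{DL}]\label{f:loc}
Given $g$ planes in $\R^3$, we can build in $g^{O(1)}$ steps a ternary decision tree of depth $O(\log g)$ with the following properties. Each inner node compares a query point with a plane determined by $O(1)$ of the given planes. Each leaf records the position of the query point relative to all $g$ planes.
\end{fact}

\begin{fact}[\cite{DK,PH}]\label{f:hull}
The hull of $g$ points in $\R^3$ can be found in $O(g\log g)$ steps. Suppose we are also given $O(g)$ halfspaces and a point outside their closures. Within the same bound, we can determine which halfspaces contain one of the $g$ points, and which of the $g$ points lie in one of the halfspaces.\footnote{Both tasks are batches of extreme point queries, the second one after a polarity.}
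\end{fact}

To run a conventional algorithm in place, we need to create memory. We \emph{freeze} a prefix of the array of length $2b$ by dividing it into $b$ consecutive pairs. A pair represents the bit $0$ if its points are in lexicographic order, and the bit $1$ otherwise. We call these $b$ bits the \emph{pair memory}. In the frozen prefix, \emph{position} $2j-1$ means the smaller point of the $j$th pair, and position $2j$ means the larger one. Thus, writing a bit does not change any position. It takes constant time to read a point, or to read or write a bit. We can also exchange two pairs in constant time, and then reorder both so that the pair memory is unchanged.

A \emph{run} is a set of consecutive entries of the array. If the input of a conventional algorithm lies in a run of length $g$, and if the pair memory has enough free bits, then each step can be simulated in $O(\log g)$ time. For this, we keep the start of the run and the start of the free bits in registers. Our main concern is to avoid this logarithmic slowdown in all the expensive parts of the computation.

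\section{An In-Place Partition Scheme}\label{sec:partition}

We begin with two lemmas on moving points. Here and below, all lists and trees are kept in the pair memory, and a run that we rearrange lies outside the frozen prefix.

\begin{lemma}\label{l:rearrange}
Suppose a run of length $m$ is divided into $s$ smaller runs. We can put these runs into any given order in $O(m\log m)$ time, using $O(s\log m)$ bits.
\end{lemma}

\begin{proof}
We produce the target order from left to right. The unfinished suffix is divided into at most $s$ \emph{pieces}, each of which also appears as a block in the target order. We keep the pieces in two doubly linked lists, one for the current order and one for the target order. Let $I$ and $J$ be the first pieces of these lists.

If $I=J$, this piece is finished. Otherwise, let $\ell=\min\{|I|,|J|\}$, and swap the first $\ell$ entries of $I$ with those of $J$. This finishes $\ell$ entries. If $|J|\le|I|$, then $J$ disappears and $I$ turns into at most two pieces. If $|J|>|I|$, then $I$ moves as a whole and $J$ gets shorter. Thus, the number of pieces never grows. Each iteration finishes at least one entry, and it takes $O(\log m)$ time plus constant time per finished entry.
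\end{proof}

\begin{lemma}\label{l:gather}
Suppose the whole array is frozen,\footnote{If $n$ is odd, we keep a copy of the unpaired point in a register and refer to it as position $0$.} and we are given a sorted list of $g$ positions. In $O(g\log n)$ time, we can move these points into the first $2g$ positions and list their new positions with $O(\log g)$ bits each. The move preserves the pair memory, and it can be undone in the same time.
\end{lemma}

\begin{proof}
Let $j_1<j_2<\cdots$ be the pairs that contain the points. For $i=1,2,\dots$, we exchange pair $i$ with pair $j_i$. Since $j_i\ge i$, no earlier exchange touches pair $j_i$, and no later exchange touches pair $i$. To undo the move, we repeat the exchanges in reverse order.
\end{proof}

We call this operation \emph{gathering}. Afterwards, a step of a conventional algorithm on the $g$ points takes only $O(\log g)$ time.

Next, we compute a sample of constant size. A \emph{range} is an intersection of at most $d+1$ halfspaces, where $\R^d$ counts as a range. A set $N\subseteq Q$ is an \emph{$\varepsilon$-approximation} of $Q$ if $|N\cap K|/|N|$ and $|Q\cap K|/|Q|$ differ by at most $\varepsilon$ for every range $K$. We use the well-known method of repeated halving~\cite[Chapter 4]{ChazelleBook}.

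\begin{lemma}\label{l:approx}
Let $g_0$ be a sufficiently large constant, and let $Q$ be a run of length $m\ge g_0$. In $O(m)$ time and with $\log^{O(1)}m$ bits, we can move to the front of $Q$ a $(1/8)$-approximation $N$ of $Q$ with $g_0/3\le|N|<g_0$.
\end{lemma}

\begin{proof}
Set $Q_1=Q$. In round $i$, the set $Q_i$ is a prefix of the run, and we stop if $|Q_i|<g_0$. Otherwise, let $g_i=\min\{|Q_i|,\,g_0i^6\}$, and cut $Q_i$ into blocks whose sizes are in $[g_i,2g_i)$. The ranges induce polynomially many subsets of a block. We color each block by Fact~\ref{f:disc}, and we swap its smaller color class to the front. These classes form $Q_{i+1}$.

For every range $K$, we have
\[
|Q_{i+1}\cap K|=|Q_i\cap K|/2\pm O\bigl(|Q_i|\,g_i^{-1/3}\bigr).
\]
In particular, $|Q_i|/3\le|Q_{i+1}|\le|Q_i|/2$, which gives the bounds on $|N|$. The fraction of points in $K$ changes by $O(g_i^{-1/3})$ in round $i$. Since $g_i^{-1/3}\le g_0^{-1/3}i^{-2}+|Q_i|^{-1/3}$, the total change is $O(g_0^{-1/3})$, and this is at most $1/8$ for large $g_0$.

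A block of round $i$ needs $g_i^{O(1)}$ time and bits, including the cost of the simulation. There are $O(\log m)$ rounds, and the total time is $\sum_i m\,2^{-i}\,(g_0i^6)^{O(1)}=O(m)$.
\end{proof}

Now we can build a variant of the partition tree of Haussler and Welzl~\cite{HW}.

\begin{theorem}\label{t:partition}
There is an integer $a\ge1$, depending only on $d$, with the following property. Let $Q$ be a run of length $m$, and let $2\le r\le m^{1/(2a)}$. In $O(m\log r)$ time and with $O(m^{2/3})$ bits, we can rearrange $Q$ into at most $r^a$ runs such that, for each halfspace $U$,
\begin{enumerate}
\item[(i)] apart from some \emph{suspect} runs of total length at most $m/r$, every run is contained in $U$ or disjoint from $U$; and
\item[(ii)] if the boundary of $U$ is given by $d$ input points, the suspect runs can be listed in $O(r^a\log m)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
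We first describe how to split a single run $Q'$. If $|Q'|<g_0$, we split it into singletons. Otherwise, we compute $N$ by Lemma~\ref{l:approx}, where $g_0\ge12d(d+1)$. The points of $N$ become singletons, and they are not moved again. We group the other points by their position relative to all hyperplanes spanned by $N$. This gives $O(1)$ \emph{children} of $Q'$, and it takes $O(1)$ scans of $Q'$.

Write $U=\{x:\varphi(x)>0\}$ for an affine function $\varphi$. Consider the cone of all affine functions $\psi$ with $\psi\ge0$ on $N\cap U$ and $\psi\le0$ on $N\setminus U$. It contains $\varphi$, and it is pointed, as $N$ affinely spans $\R^d$. By Carath\'eodory's theorem, $\varphi$ is a positive combination of at most $d+1$ extreme rays $\psi_1,\dots,\psi_j$ of this cone. Each $\psi_i$ vanishes at exactly $d$ points of $N$. Let $K^+$ be the range where all $\psi_i$ are positive, and let $K^-$ be the range where all are negative. Then $K^+\subseteq U$ and $K^-\cap U=\emptyset$.

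At most $d(d+1)\le|N|/4$ points of $N$ lie outside $K^+\cup K^-$. Hence, at most $(1/4+2/8)|Q'|=|Q'|/2$ points of $Q'$ do. Each child lies in $K^+$, in $K^-$, or outside both. We \emph{mark} the children of the last kind, unless they are singletons. The marked children have total length at most $|Q'|/2$, and each other child is contained in $U$ or disjoint from it. In the situation of (ii), we find suitable $\psi_i$ by trying all $O(1)$ candidates, and we then test one point per child.

We apply the split for $\lceil\log_2r\rceil$ levels and record the resulting tree. For a suitable $a$, it has at most $r^a$ nodes. Each level takes $O(m)$ time, and the records take $O(r^a\log m)$ time and bits. A leaf is suspect if it is reached from the root through marked children only. Since the total length at least halves in each level, (i) and (ii) follow.
\end{proof}

\section{Obtaining a Separation}\label{sec:sep}

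In this section and the next, we have $d=3$. A \emph{separation} of a point set $Q$ is a partition of $Q$ into a \emph{separator} $X$, a set $D$ of \emph{discarded} points, and \emph{groups} $G_1,\dots,G_s$, together with a map $\gamma$ from the directions to $\{0,\dots,s\}$. Setting $G_0=\emptyset$, we require:
\begin{equation}\label{e:sep}
\text{if a halfspace $U$ with direction $u$ avoids $X$, then $U\cap Q\subseteq G_{\gamma(u)}$.}
\end{equation}
Unlike conflict lists, the groups are disjoint, so they fit into the array. Moreover, a group can be separated further without looking at any point outside it.

\begin{lemma}\label{l:onestep}
There is a constant $\beta\in(0,1/2)$ such that the following holds for every run $Q$ of sufficiently large length $m$. In $O(m\log m)$ time and with $O(m^{2/3})$ bits, we can find a separation of $Q$ whose parts are runs, and in which $X$ and each group have at most $m^{1-\beta}$ points. The run boundaries and $\gamma$ are stored in $O(\sqrt m)$ words. The structure for $\gamma$ refers only to points of $X$, and it can be evaluated in $O(\log m)$ steps.
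\end{lemma}

\begin{proof}
Let $r=\lfloor m^\alpha\rfloor$. We choose the constant $\alpha>0$ so small that Theorem~\ref{t:partition} applies and that all terms $r^{O(1)}$ below are $O(\sqrt m)$.

First, we find a net, using a partition as in~\cite{Matousek}. We apply Theorem~\ref{t:partition}, and we take one \emph{representative} from each run, weighted by the length of the run. A halfspace with more than $2m/r$ points of $Q$ contains representatives of total weight more than $m/r$. We list $r^{O(1)}$ sets of representatives that include all those cut off by halfspaces, and we keep the sets of weight more than $m/r$. In any subfamily of these sets, some representative lies in at least a $1/r$ fraction of the sets, by averaging. Thus, the greedy algorithm finds a hitting set $R$ of size $O(r\log r)$ in $r^{O(1)}$ steps. We may assume $|R|\ge4$. Now every halfspace that avoids $R$ contains at most $2m/r$ points of $Q$. We move $R$ to the front of the run, where it stays.

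Next, we compute $\conv(R)$ and the adjacency graph of its facets. The facets around a vertex of $\conv(R)$ bound a face of this plane graph, and we triangulate each such face by a fan. Call the resulting planar graph $T$. By Fact~\ref{f:sep}, we find a set $\Sigma$ of $O(r^{3/4}\log r)$ facets such that each component of $T-\Sigma$ has at most $\sqrt r$ facets.

Let $X$ consist of $R$ and of all points that see a facet of $\Sigma$. Of the other points, we discard those that see no facet. Each remaining point sees a nonempty connected set of facets in $T-\Sigma$, and hence belongs to a unique component. The points that belong to the same component form a group. Since each facet is seen by at most $2m/r$ points, we have $|X|=O(r\log r+mr^{-1/4}\log r)$, and each group has at most $2m/\sqrt r$ points. Both bounds are at most $m^{1-\beta}$ for $\beta=\alpha/5$.

To define $\gamma$, note that each triangle $f_1f_2f_3$ of $T$ gives a cone spanned by $u_{f_1},u_{f_2},u_{f_3}$, and that these cones cover all directions. Let $u$ lie in such a cone, and let $w$ be the common vertex of the three facets. If a halfspace $U$ with direction $u$ avoids $X$, then $w\notin U$, so every $q\in U$ satisfies $u\cdot(q-w)>0$. Hence $u_{f_j}\cdot(q-w)>0$ for some $j$, that is, $q$ sees $f_j$. If $q\in Q$, then $f_j\notin\Sigma$, because $q\notin X$. The facets of the triangle that are not in $\Sigma$ lie in a single component of $T-\Sigma$. We let $\gamma(u)$ be the index of its group, or $0$ if there is no such group. This proves~\eqref{e:sep}.

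A cone that contains $u$ is determined by the position of $u$ relative to the planes spanned by $u_f$ and $u_{f'}$, for the edges $ff'$ of $T$. Thus, Fact~\ref{f:loc} gives a structure for $\gamma$ with size $r^{O(1)}$ and depth $O(\log r)$.

It remains to rearrange the points. We cannot afford to classify them one by one, since reading a root-to-leaf path of a tree takes $\Theta(\log^2m)$ time. Instead, we move them through a tree together. We apply Fact~\ref{f:loc} to the planes of the facets of $\conv(R)$, and we label each leaf with the corresponding part of the separation. The run $Q\setminus R$ starts at the root. At each inner node, we load the $O(1)$ points that define its test into registers, in $O(\log m)$ time. Then we partition the run of the node into three runs, in constant time per point. In total, this takes $O(m\log r+\sqrt m\log m)$ time and yields $O(\sqrt m)$ labeled runs. We order them by label with Lemma~\ref{l:rearrange}, starting with the label $X$.
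\end{proof}

\begin{theorem}\label{t:sep}
In $O(n\log n)$ time, we can compute in place a separation of $P$ with $|X|=\Theta(n/\log^4n)$ and with $O(n/\log^4n)$ groups of size $\log^{O(1)}n$. The map $\gamma$ can be evaluated in $O(\log^2n)$ time. At the end, the whole array is frozen, $O(n/\log^4n)$ bits are in use, and the positions of any group can be listed in increasing order in $O(\log n)$ time each.
\end{theorem}

\begin{proof}
We freeze a prefix $Z$ of length $\Theta(n/\log^4n)$. We apply Lemma~\ref{l:onestep} to $P\setminus Z$, and then recursively to each group with more than $\tau=\log^{6/\beta}n$ points. The pending groups are kept in a list. Let $X$ be the union of $Z$ and all separators, let $D$ be the union of all discarded sets, and keep the groups that are not split.

To evaluate $\gamma(u)$, we follow the maps of the individual calls down the recursion, until we reach a final group or the value $0$. A halfspace that avoids $X$ avoids every separator on this path, so~\eqref{e:sep} follows by induction. The stored maps stay valid, since separator points are not moved by later calls.

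The calls at depth $j$ work on disjoint runs of length at most $n^{(1-\beta)^j}$. Hence, they take $O((1-\beta)^j\,n\log n)$ time together, and the total time is $O(n\log n)$. For the same reason, evaluating $\gamma$ needs $O(\log n)$ steps, and the recursion has depth $O(\log\log n)$.

A call on $m>\tau$ points contributes at most $m^{1-\beta}\le m/\log^6n$ separator points, and it stores $O(\sqrt m)=O(m/\log^6n)$ words. Over all calls, these are $O(n/\log^5n)$ points and words. Thus, with words of $O(\log n)$ bits, $Z$ can hold all structures, a list of the positions of $X\setminus Z$, and the $O(n^{2/3})$ bits for the current call.

Finally, we freeze the rest of the array. This may exchange the two positions within a pair. We correct each stored position of a point of $X$ beforehand, by one comparison with its partner. In the run of a group, only the first and the last point can be paired with a point outside the group, and we record the new positions of such points as well.
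\end{proof}

\section{Convex Hulls in Three Dimensions}\label{sec:three}

Take the separation from Theorem~\ref{t:sep}. For $i\ge0$, let $F_i$ be the set of facets $f$ of $\conv(X)$ with $\gamma(u_f)=i$. We fix four points of $X$. For $i\ge1$, let $X_i$ consist of these four points and the vertices of the facets in $F_i$. Then $|F_i|=O(|X_i|)$, and since the sets $F_i$ are disjoint,
\begin{equation}\label{e:sum}
\sum_{i\ge1}|X_i|=O(n/\log^4n).
\end{equation}
We call a point of $P$ \emph{exposed} if it lies outside $\conv(X)$. Every vertex of $\conv(P)$ is in $X$ or exposed.

\begin{lemma}\label{l:local}
\textup{(i)} A facet in $F_i$ is seen by no point of $P\setminus G_i$. In particular, no discarded point is exposed, and a point of $G_i$ is exposed if and only if it sees a facet in $F_i$.

\textup{(ii)} If $p\in G_i$ is exposed, then $\conv(P)$ and $\conv(X_i\cup G_i)$ have the same facets incident to $p$.
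\end{lemma}

\begin{proof}
For (i), apply~\eqref{e:sep} to the halfspace beyond the facet.

For (ii), it suffices to show that the two polytopes have the same supporting planes through $p$. Indeed, by general position, the facets at $p$ are given by those supporting planes that contain three points, and these planes are determined by the tangent cone at $p$. So let $\varphi$ be an affine function with $\varphi(p)=0$ and $\varphi\le0$ on $X_i\cup G_i$. We must show that $\varphi\le0$ on $P$.

Let $x\in X$. The segment from $p$ to $x$ enters $\conv(X)$ at a point $y\ne p$ of a facet seen by $p$. By (i), this facet is in $F_i$, so $\varphi(y)\le0$. As $x$ lies on the ray from $p$ through $y$, we get $\varphi(x)\le0$.

Now suppose that $\varphi(q)>0$ for some $q\in P$. Since $p$ is exposed, there is an affine function $\psi$ with $\psi(p)>0$ and $\psi\le0$ on $X$. For small $\varepsilon>0$, the halfspace $\{\varphi+\varepsilon\psi>0\}$ avoids $X$ and contains both $p$ and $q$. By~\eqref{e:sep}, we have $q\in G_i$, a contradiction.
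\end{proof}

Our algorithm has three phases.

\paragraph{First phase.} We compute the separation of Theorem~\ref{t:sep}. From now on, the pair memory has $\lfloor n/2\rfloor$ bits.

\paragraph{Second phase.} We compute $\conv(X)$ with a conventional algorithm, and we evaluate $\gamma(u_f)$ for each facet $f$. By sorting, we obtain the lists $F_i$ and the sorted lists $X_i$, where each facet of $F_i$ is given by three indices into $X_i$. We report the facets of $F_0$.

\paragraph{Third phase.} We process the groups one after another. For $G_i$, we merge the positions of $G_i$ and $X_i$, we gather these points, and we rewrite $F_i$ in terms of the new, short positions. By Fact~\ref{f:hull}, we find the exposed points of $G_i$, the facets of $F_i$ that no point of $G_i$ sees, and $\conv(X_i\cup G_i)$. Here, the centroid of the four fixed points serves as the point outside the halfspaces. We report the unseen facets of $F_i$, and all facets of $\conv(X_i\cup G_i)$ that have an exposed vertex. Then we undo the gathering.

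\begin{theorem}\label{t:three}
The facets of the convex hull of $n$ points in general position in $\R^3$ can be reported by a deterministic in-place algorithm in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The facets of $\conv(P)$ with all vertices in $X$ are exactly the facets of $\conv(X)$ that no point sees. By Lemma~\ref{l:local}(i), we report each of them once. Every other facet of $\conv(P)$ has an exposed vertex in some group $G_i$. By Lemma~\ref{l:local}(ii), these are exactly the remaining facets that we report for $G_i$. Such a facet has all its vertices in $X_i\cup G_i$, so it is not reported for any other group.

The first phase takes $O(n\log n)$ time, and the second phase takes $O(|X|\log^2n)=O(n)$ time. Let $g_i=|X_i|+|G_i|$. In the third phase, group $G_i$ takes $O(g_i\log n+g_i\log^2g_i)$ time. The first terms sum to $O(n\log n)$. The second term is $O(|G_i|(\log\log n)^2)$ if $|X_i|\le|G_i|$, and it is $O(|X_i|\log^2n)$ otherwise. By~\eqref{e:sum}, these terms sum to $O(n(\log\log n)^2)$.

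Each conventional computation in the last two phases takes $O(n/\log^3n)$ steps. Hence, we never use more than $O(n/\log^2n)$ bits.
\end{proof}

If the hull is small, we use gift wrapping instead, and we guess the output size by repeated squaring, as in Chan's algorithm~\cite{Chan}.

\begin{theorem}
The facets of the convex hull of $n$ points in general position in $\R^3$ can be reported by a deterministic in-place algorithm in $O(n\log h)$ time, where $h$ is the number of hull vertices.
\end{theorem}

\begin{proof}
We freeze a prefix $Z$ of length $\Theta(n^{2/3})$, and we try $H=2,4,16,\dots,2^{2^j},\dots$ as long as $H\le n^{1/(4a)}$. For each $H$, we apply Theorem~\ref{t:partition} to $P\setminus Z$ with $r=H$. We find one facet by $O(1)$ scans, and we wrap around the edges of known facets until the hull is complete or we have more than $H$ facets. The facets are stored, and they are reported only if the hull is complete.

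A wrap around an edge $pq$ asks for the point of $P\setminus\{p,q\}$ that makes the largest dihedral angle with the known facet at $pq$. We first find the best point $w$ among $Z$ and the first points of all runs. The points that beat $w$ are those in a halfspace $U$ bounded by the plane through $p,q,w$. This halfspace avoids $Z$ and the first point of every run. Hence, only suspect runs can meet $U$, and we scan those.

A wrap thus takes $O(n^{2/3}+H^a\log n+n/H)=O(n/H)$ time, and a trial takes $O(n\log H)$ time. The hull has $2h-4$ facets, so a trial with $H\ge2h$ succeeds, and all trials together take $O(n\log h)$ time. If all trials fail, then $\log h=\Omega(\log n)$, and we use Theorem~\ref{t:three}.
\end{proof}

\section{Voronoi Diagrams and Minimum Spanning Trees}\label{sec:vor}

Now let $P$ be a planar set with no three points on a line and no four on a circle. We identify each point $(x,y)$ with $(x,y,x^2+y^2)$. This lifting changes only the predicates. The lifted set is in general position, and all its points are hull vertices. Hence, no point is discarded, and all points of the groups are exposed.

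\begin{theorem}
The edges of the nearest and of the farthest site Voronoi diagram of $P$ can be reported by a deterministic in-place algorithm in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The edges of the two diagrams correspond to the edges of the lower and of the upper hull, and each is determined by the two facets of $\conv(P)$ at its hull edge. If a hull edge has an endpoint in $G_i$, both facets are available while we process $G_i$, by Lemma~\ref{l:local}. Every other hull edge is an edge of $\conv(X)$. Thus, only $O(|X|)$ facets have such an edge. We store these facets when they are found, and we match them at the end by sorting, in $O(|X|\log^2n)$ time.
\end{proof}

A minimum spanning tree cannot be read off locally, and there is no room to store the Delaunay triangulation with ordinary pointers. Instead, we replace each group by a small certificate, in the manner of separator-based sparsification~\cite{EGIS}.

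\begin{theorem}
The edges of a Euclidean minimum spanning tree of $P$ can be reported by a deterministic in-place algorithm in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
We order edges by their length in the plane, and we break ties lexicographically. Let $E_0$ be the set of edges of $\conv(X)$. For $i\ge1$, let $E_i$ be the set of edges of $\conv(X_i\cup G_i)$ with an endpoint in $G_i$. By Lemma~\ref{l:local}, the disjoint union $E$ of these sets contains all Delaunay edges. Hence, it suffices to report the minimum spanning tree $M$ of $(P,E)$.

While $G_i$ is gathered, we run Kruskal's algorithm on $(X_i\cup G_i,E_i)$. For each component that meets $X$, we maintain one of its points in $X$ as a \emph{root}. For the next edge $e$, there are three cases.
\begin{enumerate}
\item[(i)] If $e$ closes a cycle, then $e\notin M$.
\item[(ii)] If $e$ joins two components and one of them has no root, we report $e$. This is correct: all edges of $E$ that leave this component are in $E_i$, so $e$ is the lightest of them.
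\item[(iii)] If $e$ joins components with roots $x$ and $x'$, we store a \emph{proxy} edge $xx'$. It records the permanent positions of the endpoints of $e$, and it takes the place of $e$ in the order.
\end{enumerate}
Group $G_i$ creates fewer than $|X_i|$ proxies. At the end, we run Kruskal's algorithm on the graph on $X$ that consists of $E_0$ and all proxies. We report the chosen edges, with each proxy replaced by its original.

To see that this is correct, note that at any time during the run on $E_i$, two points of $X_i$ lie in the same component if and only if they are connected by the proxies created so far in this run. Furthermore, a path in $E$ between points of $X$ splits, at its points in $X$, into edges of $E_0$ and paths that lie in a single $E_i$. Hence, for every $e$, two points of $X$ are connected by edges lighter than $e$ in $E$ if and only if they are so connected in the final graph. This settles the edges of $E_0$. In case (iii), the endpoints of $e$ are connected to $x$ and $x'$ by lighter edges. Thus, $e\in M$ if and only if its proxy is chosen.

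The run on $E_i$ takes $O(g_i\log g_i)$ steps, which is within the budget of Theorem~\ref{t:three}. By~\eqref{e:sum}, the proxies and the final run need $O(n)$ time and $o(n)$ bits.
\end{proof}

\section{Higher-Dimensional Convex Hulls}\label{sec:high}

Let $d\ge4$, and set $k=\lfloor d/2\rfloor\ge2$. Now any two points may form a hull edge, so small separators need not exist. On the other hand, we have time to treat overlapping subproblems one after another. Each level of such a recursion loses a constant factor, and each step in the pair memory loses a logarithmic factor. We will therefore reach, in a \emph{constant} number of levels, subproblems whose whole computation fits into one register.

We need Chazelle's algorithm~\cite{Chazelle}, in the version of Br\"onnimann, Chazelle, and Matou\v sek~\cite{BCM}; see also~\cite[Chapter 7]{ChazelleBook}. It enlarges a sample $R$ by a constant factor per round, and it maintains a moment bound on the conflict lists, called the \emph{semicutting} property. Stopping it when $|R|=\Theta(r)$ gives part (ii) of the following fact. Recall that the \emph{normal fan} of a polytope classifies the directions by the face that is extreme for them.

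\begin{fact}[\cite{BCM,Chazelle}]\label{f:bcm}
Let $Q$ be a set of $m>d$ points in general position in $\R^d$. There are conventional algorithms for the following tasks.\footnote{The sources work with the polar intersection of halfspaces. For our formulation, put the origin inside a simplex spanned by $d+1$ points of $Q$, and let these points enter $R$ first. The semicutting property is stated for a sufficiently large constant exponent, and it implies~\eqref{e:moment} by H\"older's inequality. The conditional expectations that guide the algorithm are needed only up to an inverse polynomial error, so words of $O(\log m)$ bits suffice.}
\begin{enumerate}
\item[(i)] Compute $\conv(Q)$, in $O(m^k)$ steps.
\item[(ii)] Given $1\le r\le m$, compute in $O(mr^{k-1})$ steps a set $R\subseteq Q$, a triangulation of the normal fan of $\conv(R)$ into $O(r^k)$ cones, and a list $Q_\sigma$ for each cone $\sigma$. Each cone is spanned by the normals of $d$ facets with a common vertex, and $Q_\sigma$ consists of the points of $Q$ that see or lie on one of these facets. The lists satisfy
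\begin{equation}\label{e:moment}
\sum_\sigma|Q_\sigma|^{2k}=O\bigl((m/r)^{2k}\,r^k\bigr).
\end{equation}
\end{enumerate}
\end{fact}

We call cones and lists with these properties an \emph{$r$-split} of $Q$. We assign each relatively open face of the triangulation to one cone that contains it. Then every direction is \emph{owned} by exactly one cone. A cone and the set of faces that it owns can be kept in $O(1)$ registers.

\begin{lemma}\label{l:split}
Consider an $r$-split of a set $Q$ of $m$ points.
\begin{enumerate}
\item[(i)] For each cone $\sigma$, the polytopes $\conv(Q)$ and $\conv(Q_\sigma)$ have the same facets with normal in $\sigma$.
\item[(ii)] We have $\max_\sigma|Q_\sigma|=O(m/\sqrt r)$, $\sum_\sigma|Q_\sigma|=O(mr^{k-1})$, and $\sum_\sigma|Q_\sigma|^k=O(m^k)$.
\item[(iii)] If $r=\lfloor m/t\rfloor$, then the cones with $|Q_\sigma|>t^2$ satisfy $\sum|Q_\sigma|^k=O(m^k/t^k)$.
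\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the common vertex of the facets that define $\sigma$, and let $u\in\sigma$. If $q\in Q$ is extreme in direction $u$, then $u\cdot(q-w)\ge0$. Hence $u_f\cdot(q-w)\ge0$ for one of the defining facets $f$, so $q\in Q_\sigma$. Thus, $Q$ and $Q_\sigma$ have the same extreme points in direction $u$, which proves (i). Part (ii) follows from~\eqref{e:moment} and H\"older's inequality, as there are $O(r^k)$ cones. For (iii), note that $|Q_\sigma|^k\le|Q_\sigma|^{2k}/t^{2k}$ for these cones, and that the right side of~\eqref{e:moment} is $O(m^kt^k)$.
\end{proof}

For $P$ itself, the lists of a split do not fit into the pair memory at the same time. We therefore compute the first split from a sample.

\begin{lemma}\label{l:first}
Let $\delta=1/(2a+2k)$ and $r=\lfloor n^\delta\rfloor$. In $O(n\log n)$ time, we can compute in place the cones of an $r$-split of $P$, without the lists. At the end, the whole array is frozen, and $o(n)$ bits are in use.
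\end{lemma}

\begin{proof}
We freeze a prefix $Z$ of length $\Theta(n^{2/3})$, and we apply Theorem~\ref{t:partition} to $P\setminus Z$. Let $z=\lfloor n/r^{a+1}\rfloor$, and let $A$ consist of every $z$th entry after $Z$. Then $|A|=\Theta(r^{a+1})$, and a run of length $\ell$ contains at least $\ell/z-1$ points of $A$. Hence, every halfspace $U$ satisfies
\[
|P\cap U|\le z|A\cap U|+zr^a+n/r+|Z|=z|A\cap U|+O(n/r).
\]
We give up the contents of the pair memory, swap $A$ to the front, add one point to $A$ if its size is odd, and freeze the whole array. Then we compute an $r$-split of $A$ in $O(r^{a+k})=O(\sqrt n)$ steps.

For each cone $\sigma$, the corresponding list for $P$ has size $|P_\sigma|\le dz|A_\sigma|+O(n/r)$. Since $z|A|=O(n)$, and since there are $O(r^k)$ cones, \eqref{e:moment} for $A$ implies~\eqref{e:moment} for $P$.
\end{proof}

The algorithm is a depth-first recursion. A subproblem is a list $Q$ of $m$ positions, together with the cones on its path in the recursion. These cones are kept in registers. Its task is to report the facets of $\conv(Q)$ whose normals are owned by all these cones. We either \emph{split} it and recurse on each $Q_\sigma$, or we \emph{solve} it by Fact~\ref{f:bcm}(i) and test each facet against the cones. There are five stages.

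\paragraph{First stage.} We apply Lemma~\ref{l:first}. For one cone after another, we build the list $P_\sigma$ by a scan of the array, and we recurse. Each list has size $O(n^{1-\delta/2})$.

\paragraph{Second stage.} As long as $m>n^{1/(2k)}$, we split with $r=\lfloor n^{\delta/(4k)}\rfloor$.

\paragraph{Third stage.} Let $t=\lceil\log^2n\rceil$. If $m>t^2$, we split once with $r=\lfloor m/t\rfloor$. We solve the resulting subproblems with more than $t^2$ points in the pair memory.

\paragraph{Fourth stage.} Now $m\le t^2$. We sort the list and gather its points, so that a step takes only $O(\log\log n)$ time. We repeat the third stage with $t'=\lceil(\log\log n)^2\rceil$ in place of $t$. The gathering is undone when the subproblem and all its descendants are finished.

\paragraph{Fifth stage.} Now $m\le(t')^2$. The list and the whole memory for Fact~\ref{f:bcm}(i) consist of $O(m^k)$ words of $O(\log\log n)$ bits, which is $o(\log n)$ bits in total. We pack them into one register, and we solve the subproblem in constant time per step.

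\begin{theorem}
Let $d\ge2$ be fixed. The facets of the convex hull of $n$ points in general position in $\R^d$ can be reported by a deterministic in-place algorithm in $O(n\log n+n^{\lfloor d/2\rfloor})$ time.
\end{theorem}

\begin{proof}
For $d=2$, see~\cite{BIK}, and for $d=3$, use Theorem~\ref{t:three}. Let $d\ge4$. By Lemma~\ref{l:split}(i), and since each direction has one owner in each split, every facet is reported exactly once, and nothing else is reported.

By Lemma~\ref{l:split}(ii), each split of the second stage reduces the size by a factor $n^{\Omega(1)}$. Hence, the recursion has constant depth. It follows that $O(1)$ registers suffice for the cones, and that a facet is tested in constant time. It also follows, again by Lemma~\ref{l:split}(ii), that the sum of $m^k$ over all subproblems is $O(n^k)$.

A split in the second stage needs $O(mr^{k-1})=O(n^{1-\delta/4})$ words. Each later computation needs $O(m^k)=O(\sqrt n)$ words. Thus, the pair memory is large enough.

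It remains to show that we spend $O(m^k)$ time on each subproblem, outside its recursive calls. We charge to a split the cost of preparing its children: loading their cones, and sorting, gathering, or packing their lists. Let $\lambda=\log n$ in the first three stages and $\lambda=\log\log n$ in the fourth, so that a step takes $O(\lambda)$ time. The preparation takes $O(\lambda^2)$ time per list entry, and the owners of the faces are found by sorting in $O(r^k\lambda^2)$ time.

The first stage has $O(r^k)=O(\sqrt n)$ cones, so it takes $O(n^{3/2}\log^2n)=O(n^k)$ time. Any later split takes $O(mr^{k-1}\lambda^2)$ time. In each case $r\le m/\lambda^2$, and since $k\ge2$, this is $O(m^k)$. By Lemma~\ref{l:split}(iii), the children that are solved in the third or fourth stage take $O(\lambda\cdot m^k/\lambda^{2k})=O(m^k)$ time together, where $m$ is the size of their parent. A subproblem of the fifth stage takes $O(m^k)$ time. Thus, the total time is $O(n^k)$.
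\end{proof}

By lifting, the simplices of the Delaunay triangulation of $n$ points in $\R^d$, with no $d+1$ on a hyperplane and no $d+2$ on a sphere, can be reported in place in $O(n\log n+n^{\lceil d/2\rceil})$ deterministic time.

\section{Conclusion}

In every fixed dimension, the optimal worst-case time for convex hulls can be reached without randomness and with only $O(1)$ words besides the input array. Our constants are large, and it would be valuable to have a three-dimensional algorithm that is nearly as simple as heapsort.

Our algorithm for $d=3$ may perform $\Theta(n\log n)$ swaps. For sorting, $O(n)$ moves are compatible with optimal time and constant extra space~\cite{FG}, and we do not know whether the same holds for three-dimensional hulls. Another question concerns segment intersection, for which Chan and Chen~\cite{CC} also gave an optimal randomized in-place algorithm. When there are many intersections, small separators need not exist, so a deterministic counterpart seems to need a further idea.

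\end{document}
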